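\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Rapid unanimity of best response dynamics]{An elementary proof of rapid unanimity
for best response dynamics on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chellig, Durbac and Fountoulakis proved that if $p>\Lambda n^{-1/2}$ for a large constant
$\Lambda$, then best response dynamics on $G(n,p)$, started from random strategies, is likely to
be unanimous after four rounds. Their theorem covers every non-degenerate symmetric game with two
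strategies. We give a short, self-contained proof. It uses no normal approximation or local limit
theorem, it needs no analysis of ties, and it treats majority and minority dynamics by one
argument. It shows that $\Lambda=2400/\eps$ suffices for success probability $1-\eps$. We also
obtain their theorem on biased games in sparse random graphs, with one round in place of
$O(\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Evolutionary game theory, which goes back to Maynard Smith and Price~\cite{MSP}, asks which
strategies survive in a population whose members repeatedly play a game against each other. Nowak
and May~\cite{NM} observed that the answer can change when only neighbours in a network interact.
One of the simplest ways to revise a strategy is to choose a \emph{best response} to what the
others currently play. Gilboa and Matsui~\cite{GM} studied this rule in populations without a
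network structure.

Chellig, Durbac and Fountoulakis~\cite{CDF} analysed the synchronous version of the rule on the
binomial random graph $G(n,p)$, for symmetric games with two strategies. Their main theorem
(Theorem~\ref{thm:main} below) states that if $p>\Lambda n^{-1/2}$ and the initial strategies are
random, then with probability close to 1 all players agree from the fourth round onwards.

The difficult case is that of an unbiased game, where the process is either \emph{majority
dynamics} or \emph{minority dynamics}. For majority dynamics, Benjamini, Chan, O'Donnell, Tamuz and
Tan~\cite{BCOTT} proved unanimity with probability at least $0.4$. Fountoulakis, Kang and
Makai~\cite{FKM} raised this to $1-\eps$ through moment estimates based on a local limit theorem.
The proof in~\cite{CDF} quotes this result. For minority dynamics it imports the moment estimates
of~\cite{FKM}, couples the two processes, and applies the local limit theorem again to count the
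vertices which see a tie.

Further proofs for majority dynamics are due to Tran and Vu~\cite{TV1,TV2} and to Berkowitz and
Devlin~\cite{BD}. The most economical one known to us is in~\cite{TV2}. It applies the
Berry--Esseen theorem to both the mean and the variance of the first round, assumes $np\le n-10$,
and gives five rounds. Lower densities have since been reached, with more rounds and heavier
arguments, in~\cite{CKLT,KT,Jaffe} and by Goel and Sah~\cite{GS}, who treat every polynomially
large average degree.

In this paper we prove the full theorem of~\cite{CDF} from the inequalities of Chebyshev,
Cauchy--Schwarz, Bessel and Chernoff. We keep the plan of~\cite{BCOTT}: the first round enlarges
the initial lead, and the expansion of the graph does the rest. The first round is where the
earlier proofs need limit theorems, and we handle it through three observations.
\begin{enumerate}[(1)]
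\item The advantage that a vertex gains from the initial lead is controlled by the probability that
two independent, identically distributed variables are close. The pigeonhole principle bounds this
probability from below. The advantage survives even if every tie is lost.
\item The variance involves the influences of single edges only through their sum of squares.
Bessel's inequality bounds this sum, so no individual influence has to be estimated.
\item If the names of the strategies are exchanged in every other round, then minority dynamics
becomes majority dynamics with a different rule for ties. By (1), this rule is irrelevant.
\end{enumerate}
Ingredients taken from earlier work are credited where they appear, and all are proved here.

The paper is arranged as follows. Section~\ref{sec:model} describes the model.
Section~\ref{sec:results} states the results and proves an expansion property of $G(n,p)$. Biased
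games are treated in Section~\ref{sec:biased} and unbiased games in Section~\ref{sec:unbiased}. A
reader who wants only the main theorem may skip Section~\ref{sec:sparse}.

\section{Best response games on graphs}\label{sec:model}

We use the terminology of~\cite{CDF}. An \emph{interacting node system} $(G,Q,\mathcal S)$ consists
of a graph $G$, a real \emph{payoff matrix} $Q=(q_{i,j})_{i,j\in\{0,1\}}$ and an initial
configuration $\mathcal S:V(G)\to\{0,1\}$. It generates configurations $S_0=\mathcal S,S_1,S_2,
\ldots$ in the following way. Let $n_t(v;j)$ be the number of neighbours $u$ of $v$ with $S_t(u)=j$.
Against these neighbours, strategy $i$ earns
\begin{equation}\label{eq:payoff}
n_t(v;0)\,q_{i,0}+n_t(v;1)\,q_{i,1}.
\end{equation}
If one strategy earns strictly more than the other, then $S_{t+1}(v)$ is that strategy. Otherwise
there is a \emph{tie}, and $S_{t+1}(v)=S_t(v)$.

A set of vertices is \emph{unanimous after $T$ rounds} if $S_t$ is constant on it for each $t\ge T$.
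The common strategy may depend on $t$. When the set is $V(G)$, we call the system unanimous.

The matrix $Q$ is \emph{non-degenerate} if $q_{0,0}-q_{1,0}$ and $q_{1,1}-q_{0,1}$ are both positive
(the \emph{majority regime}) or both negative (the \emph{minority regime}). Its \emph{skew} is then
\[
\lambda=\frac{q_{1,1}-q_{0,1}}{q_{0,0}-q_{1,0}}>0,
\]
and the game is \emph{unbiased} if $\lambda=1$.

\section{Main results}\label{sec:results}

In $G(n,p)$, each pair of vertices of $V_n=\{1,\ldots,n\}$ is an edge with probability $p\in(0,1]$,
independently. Let $\mathcal S_{1/2}$ be a uniformly random element of $\{0,1\}^{V_n}$, independent
of the graph. The following is the main theorem of~\cite{CDF} (Theorem~3.1 there), with an explicit
value of $\Lambda$.

\begin{theorem}\label{thm:main}
Let $Q$ be non-degenerate, let $\eps\in(0,1]$ and put $\Lambda=2400/\eps$. There is an $n_0$ such
that whenever $n\ge n_0$ and $p>\Lambda n^{-1/2}$, the system $(G(n,p),Q,\mathcal S_{1/2})$ is
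unanimous after four rounds with probability at least $1-\eps$.
\end{theorem}

Biased games need much less density. We write \emph{a.a.s.}\ for ``with probability tending to 1 as
$n\to\infty$''.

\begin{theorem}\label{thm:biased}
Let $Q$ be non-degenerate with $\lambda\ne1$. There are constants $\alpha,C>1$, depending only on
$\lambda$, for which the system $(G(n,p),Q,\mathcal S_{1/2})$ has the following properties.
\begin{enumerate}[(i)]
\item If $np\ge\alpha\log n$, then it is unanimous after one round with probability at least
$1-2/n$.
\item If $np\to\infty$, then a.a.s.\ some set of at least $n-C/p=(1-o(1))n$ vertices is unanimous
after one round.
\end{enumerate}
\end{theorem}

This implies Theorem~3.2 of~\cite{CDF}, where the counterpart of (ii) allows $O(\log n)$ rounds.

\subsection{The evolution rule in terms of signs}
Put $x_t=2S_t-1\in\{-1,1\}^{V_n}$. Let $\xi_{uv}$ be the indicator that $uv$ is an edge, and let
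$d(v)$ be the degree of $v$. For $f:V_n\to\mathbb R$ we define the \emph{lead} of $f$ and its
\emph{neighbourhood sums} by
\[
L(f)=\sum_{u\in V_n}f(u),\qquad Z_v(f)=\sum_{u\ne v}\xi_{uv}f(u).
\]
Set $\sigma=1$ in the majority regime and $\sigma=-1$ in the minority regime, and let
$b=(\lambda-1)/(\lambda+1)$, so that $|b|<1$. By~\eqref{eq:payoff}, the payoff of strategy 1 minus
that of strategy 0 is
\[
(q_{0,0}-q_{1,0})\bigl(\lambda n_t(v;1)-n_t(v;0)\bigr)
=(q_{0,0}-q_{1,0})\,\frac{\lambda+1}{2}\,Z_v(x_t+b),
\]
where $Z_v(x_t+b)=Z_v(x_t)+b\,d(v)$. Hence
\begin{equation}\label{eq:rule}
x_{t+1}(v)=\sigma\sgn Z_v(x_t+b)\qquad\text{whenever }Z_v(x_t+b)\ne0.
\end{equation}
This is the only property of the dynamics that we use. Since $|b|<1$, it shows that unanimity
persists:
\begin{equation}\label{eq:persist}
\text{if no vertex is isolated and }x_t\equiv c\in\{-1,1\},\text{ then }x_{t+1}\equiv\sigma c.
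\end{equation}

\subsection{Probabilistic tools}
We use the Chernoff bound in the following form~\cite[Corollary~2.3]{JLR}: if $X\sim\Bin(N,q)$ and
$0<\delta<1$, then
\begin{equation}\label{eq:chernoff}
\PP\bigl[|X-Nq|\ge\delta Nq\bigr]\le2e^{-\delta^2Nq/3}.
\end{equation}

The next lemma says that a large lead is visible from most vertices. It holds for many functions
simultaneously, so it applies to configurations which depend on the graph. A bound of this form is
derived from eigenvalue estimates in~\cite{BCOTT}, following Mossel, Neeman and Tamuz~\cite{MNT}.
We use an exponential moment instead, as Tran and Vu~\cite{TV2} do.

\begin{lemma}\label{lem:expand}
Let $\mathcal F$ be a fixed family of at most $2^n$ functions $f:V_n\to[-1,1]$. With probability at
least $1-(4/e^2)^n$, every $f\in\mathcal F$ with $L(f)\ge2$ satisfies
\[
\bigl|\{v:Z_v(f)\le0\}\bigr|<\frac{64n^2}{p\,L(f)^2}.
\]
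\end{lemma}

\begin{proof}
Fix $f\in\mathcal F$ with $L=L(f)\ge2$, and fix a set $U$ of $k\ge64n^2/(pL^2)$ vertices. Summing
over unordered pairs, we write
\[
W=\sum_{v\in U}Z_v(f)=\sum_{uv}w_{uv}\xi_{uv},\qquad w_{uv}=f(u)\one_U(v)+f(v)\one_U(u).
\]
The coefficients satisfy $|w_{uv}|\le2$ and
\[
\sum_{uv}w_{uv}=\sum_{v\in U}(L-f(v))\ge\frac{kL}2,\qquad
\sum_{uv}w_{uv}^2\le2\sum_{uv}|w_{uv}|\le2kn.
\]
For $|z|\le1$ we have $\EE[e^{z\xi_{uv}}]=1+p(e^z-1)\le e^{p(z+z^2)}$. Taking
$\theta=L/(8n)\le1/8$, we obtain
\[
\PP[W\le0]\le\EE[e^{-\theta W}]\le\exp\Bigl(-\frac{p\theta kL}2+2p\theta^2kn\Bigr)
=\exp\Bigl(-\frac{pkL^2}{32n}\Bigr)\le e^{-2n}.
\]
If the conclusion fails, then $W\le0$ for one of the at most $4^n$ pairs $(f,U)$.
\end{proof}

\section{Biased node systems: the case $\lambda\ne1$}\label{sec:biased}

Here $b\ne0$. We will see that at time $t\ge1$ most vertices have sign $c_t=\sigma^t\sgn b$.

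\subsection{The first round: proof of Theorem~\ref{thm:biased}(i)}
This step follows~\cite[Section~4]{CDF}. Call $v$ \emph{balanced} if $|Z_v(x_0)|<|b|\,d(v)$. A
balanced vertex is not isolated, and it has $x_1(v)=c_1$ by~\eqref{eq:rule}. Given the graph,
$(Z_v(x_0)+d(v))/2$ has distribution $\Bin(d(v),1/2)$. Put $\gamma=(1-e^{-b^2/6})/2$. For $n\ge2$,
the bound~\eqref{eq:chernoff} gives
\begin{equation}\label{eq:balanced}
\PP[v\text{ is not balanced}]\le2\,\EE\bigl[e^{-b^2d(v)/6}\bigr]=2(1-2\gamma p)^{n-1}
\le2e^{-\gamma np}.
\end{equation}
Let $\alpha=2/\gamma$. If $np\ge\alpha\log n$, then all vertices are balanced with probability at
least $1-2/n$. In that case $x_t\equiv c_t$ for all $t\ge1$, by~\eqref{eq:persist}. \qed

\subsection{The later rounds: proof of Theorem~\ref{thm:biased}(ii)}\label{sec:sparse}
Let $B_t$ be the set of vertices $v$ with $x_j(v)\ne c_j$ for some $1\le j\le t$. These sets
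increase with $t$, so it suffices to show that a.a.s.\ $|B_t|\le C/p$ for all $t$. We take
$C=1+1024/(1-|b|)^2$.

By~\eqref{eq:balanced} and Markov's inequality, $\PP[|B_1|>1/p]\le2npe^{-\gamma np}=o(1)$. We may
therefore assume that $|B_1|\le1/p$, and also that the conclusion of Lemma~\ref{lem:expand} holds
for the functions
\[
f_B=\frac{1-|b|}2-\one_B,\qquad B\subseteq V_n.
\]
Let $n$ be so large that $(1-|b|)n/4\ge C/p$.

Suppose that $|B_t|\le C/p$. Then $L(f_{B_t})\ge(1-|b|)n/4\ge2$, so fewer than $(C-1)/p$ vertices
have $Z_v(f_{B_t})\le0$. Let $v$ be any other vertex and let $1\le j\le t$. Since
$c_j(x_j+b)\ge2f_{B_t}$ pointwise, we have $c_jZ_v(x_j+b)>0$, and~\eqref{eq:rule} gives
$x_{j+1}(v)=c_{j+1}$. Thus $v\in B_{t+1}$ only if $v\in B_1$. It follows that
$|B_{t+1}|\le(C-1)/p+1/p=C/p$, which completes the induction. \qed

\section{Unbiased node systems: the case $\lambda=1$}\label{sec:unbiased}

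\subsection{Majority and minority dynamics together}
Now $b=0$. We prove a statement about every fixed initial configuration with a sufficient lead.

\begin{theorem}\label{thm:fixed}
Let $Q$ be non-degenerate with $\lambda=1$, and let $1200/p\le\Delta\le\sqrt n$. Fix an initial
configuration with $|L(x_0)|\ge\Delta$. Then, with probability at least $1-9/\Delta-o(1)$ over
$G(n,p)$,
\[
x_t\equiv\sigma^t\sgn L(x_0)\qquad\text{for all }t\ge4.
\]
The $o(1)$ term depends only on $n$.
\end{theorem}

Under these hypotheses, put $y_t=\sigma^t\sgn(L(x_0))\,x_t$. Then $L(y_0)\ge\Delta$, and in both
regimes~\eqref{eq:rule} gives
\begin{equation}\label{eq:onesided}
y_{t+1}(v)=1\qquad\text{whenever }Z_v(y_t)>0.
\end{equation}
Our task is to deduce that $y_t\equiv1$ for $t\ge4$.

\subsection{The first round}
We begin with a single vertex. The partition in the following proof is taken from~\cite{FKM}. A
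folklore pigeonhole bound takes the place of the local limit theorem used there.

\begin{lemma}\label{lem:mean}
Under the hypotheses of Theorem~\ref{thm:fixed}, every vertex $v$ satisfies
\[
\PP[Z_v(y_0)>0]\ge\frac12+\frac{\Delta}{72}\sqrt{\frac pn}.
\]
\end{lemma}

\begin{proof}
According to the signs of $y_0$, split $V_n\setminus\{v\}$ into three parts: the negative vertices,
equally many positive vertices, and a surplus of at least $\Delta-1$ positive vertices. Let $X'$,
$X$ and $R$ count the neighbours of $v$ in these parts, respectively. These variables are
independent, $X$ and $X'$ have the same distribution, and
\[
Z_v(y_0)=X-X'+R.
\]

Put $r=p\Delta/2\ge600$ and $\rho=\PP[|X-X'|<r]$. We have $\EE[R]\ge2r-1\ge3r/2$ and
$\Var[R]\le\EE[R]$, so Chebyshev's inequality gives $\PP[R<r]\le9/\EE[R]\le1/4$. The sum $Z_v(y_0)$
is positive if $X-X'\ge r$, and also if $|X-X'|<r\le R$. These two events are disjoint, and by
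symmetry the first has probability $(1-\rho)/2$. Hence
\begin{equation}\label{eq:advantage}
\PP[Z_v(y_0)>0]\ge\frac{1-\rho}2+\frac{3\rho}4=\frac12+\frac\rho4.
\end{equation}

To bound $\rho$, let $\tau=\sqrt{np}$ and note that $\Var[X]\le\tau^2$ and $r\le\tau$. By
Chebyshev's inequality, $X$ lies in $(\EE[X]-2\tau,\EE[X]+2\tau)$ with probability at least $3/4$.
Cover this interval by $k=\lceil4\tau/r\rceil\le5\tau/r$ disjoint half-open intervals
$I_1,\ldots,I_k$ of length $r$. If $X$ and $X'$ fall in the same one, then $|X-X'|<r$. By the
Cauchy--Schwarz inequality,
\[
\rho\ge\sum_{j=1}^k\PP[X\in I_j]^2\ge\frac{(3/4)^2}k\ge\frac r{9\tau}
=\frac{\Delta}{18}\sqrt{\frac pn}.
\]
Substituting this into~\eqref{eq:advantage} proves the lemma.
\end{proof}

The variance bound has nothing to do with the evolution rule. It is a special case of the variance
drop inequality of Madiman and Barron~\cite{MB}. The covariance identity in its proof also appears
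in~\cite{BD,TV2}, where the factors are then estimated through binomial point probabilities.

\begin{lemma}\label{lem:variance}
For each $v\in V_n$, let $Y_v\in[-1,1]$ be determined by the edges of $G(n,p)$ at $v$. Then
$\Var\bigl[\sum_vY_v\bigr]\le2n$.
\end{lemma}

\begin{proof}
The case $p=1$ is trivial. Otherwise the variables $\chi_{uv}=(\xi_{uv}-p)/\sqrt{p(1-p)}$, one for
each unordered pair, are orthonormal. Put $a(v,u)=\EE[Y_v\chi_{uv}]$. By Bessel's inequality,
$\sum_{u\ne v}a(v,u)^2\le\EE[Y_v^2]\le1$ for each $v$.

Every function of $\xi_{uv}$ is affine, so $\EE[Y_v\mid\xi_{uv}]=\EE[Y_v]+a(v,u)\chi_{uv}$. Given
$\xi_{uv}$, the variables $Y_u$ and $Y_v$ are independent. Hence $\Cov[Y_u,Y_v]=a(u,v)a(v,u)$, and
\[
\Var\Bigl[\sum_vY_v\Bigr]\le n+\sum_v\sum_{u\ne v}\frac{a(u,v)^2+a(v,u)^2}2\le2n.\qedhere
\]
\end{proof}

\subsection{Four rounds: proof of Theorems~\ref{thm:fixed} and~\ref{thm:main}}

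\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $Y_v=1$ if $Z_v(y_0)>0$, and let $Y_v=-1$ otherwise. By~\eqref{eq:onesided},
$L(y_1)\ge\sum_vY_v$. By Lemmas~\ref{lem:mean} and~\ref{lem:variance}, this sum has mean at least
$\Delta\sqrt{np}/36$ and variance at most $2n$. Chebyshev's inequality and $p\Delta\ge1200$ now show
that
\begin{equation}\label{eq:lead}
L(y_1)\ge\frac{\Delta\sqrt{np}}{72}\ge16\sqrt{\frac np},
\end{equation}
except with probability at most $2\cdot72^2/(p\Delta^2)\le9/\Delta$.

The hypotheses imply $p\ge1200n^{-1/2}$. By~\eqref{eq:chernoff} with $\delta=1/3$, all degrees are
at least $np/2$, except with probability at most $2ne^{-(n-1)p/27}=o(1)$. The conclusion of
Lemma~\ref{lem:expand} for $\mathcal F=\{-1,1\}^{V_n}$ also fails with probability $o(1)$. Suppose
that these two properties and~\eqref{eq:lead} hold. We use~\eqref{eq:onesided} in each of the
remaining rounds.

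\smallskip
\emph{Round 2.} By Lemma~\ref{lem:expand} for $y_1$, fewer than $n/4$ vertices are negative in
$y_2$. So $L(y_2)>n/2$.

\emph{Round 3.} By Lemma~\ref{lem:expand} for $y_2$, fewer than $256/p\le np/4$ vertices are
negative in $y_3$.

\emph{Round 4.} Every degree is at least $np/2$, so $Z_v(y_3)>0$ for every $v$. Hence $y_4\equiv1$.

\smallskip
No vertex is isolated, so $y_t\equiv1$ for all $t\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda\ne1$, then Theorem~\ref{thm:biased}(i) applies for large $n$, because
$np>\Lambda\sqrt n$.

Suppose that $\lambda=1$ and put $\Delta=\eps\sqrt n/2$. Then $1200/p\le\Delta\le\sqrt n$. The lead
$L(x_0)$ is a sum of $n$ independent uniform signs. It has at most $\Delta+1$ possible values in
$(-\Delta,\Delta)$, each of probability at most
$2^{-n}\binom n{\lfloor n/2\rfloor}\le n^{-1/2}$. We condition on $x_0$, which is independent of the
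graph, and apply Theorem~\ref{thm:fixed} whenever $|L(x_0)|\ge\Delta$. The probability that the
system is not unanimous after four rounds is thus at most
\[
\frac{\Delta+1}{\sqrt n}+\frac9\Delta+o(1)=\frac\eps2+o(1),
\]
uniformly in $p$. This is less than $\eps$ for large $n$.
\end{proof}

\section{Discussion}

Our proofs use the dynamics only through~\eqref{eq:rule}. All three theorems therefore remain true
if ties are broken by an adversary who sees the whole graph and all the strategies.
Theorem~\ref{thm:fixed} also identifies the common strategy, so the argument recovers the theorem
of~\cite{FKM} that the initial majority wins in majority dynamics. For constant $p$ it shows that a
large constant lead is enough. This is the ``power of few'' phenomenon of~\cite{TV1}, here for
minority dynamics as well, though with larger constants.

We have not revisited the finer results of~\cite{CDF} (Theorems~3.3 and~3.4 there), which locate the
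threshold for unanimity of the largest component when $\lambda\ne1$. They depend on the structure of
the graph around vertices of small degree, which Lemma~\ref{lem:expand} does not detect.

When $\lambda=1$, the method stops at $p$ of order $n^{-1/2}$. The first round produces a lead of
order $n\sqrt p$, whereas Lemma~\ref{lem:expand} needs one of order $\sqrt{n/p}$. It would be
interesting to know whether symmetry and the pigeonhole principle can also control a second round.
This might give an elementary route to some of the sparser ranges in~\cite{CKLT,KT,Jaffe,GS}.

\end{document}
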